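\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SL}{\mathcal{S}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\supp}{\operatorname{supp}}

\title{Maximal Transport Dependency Beyond Additive Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
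\noindent
The transport dependency $\tau$ is the cost of transporting a joint distribution
to the product of its marginals. Nies, Staudt, and Munk characterized its maximal
values for costs built from the sum of two distances. Under the squared Euclidean
cost, the maximizers have recently been found for two uniform marginals and for
real standard Gaussian marginals. We determine the maximum and all maximizers for
any number of marginals from the location-scale family of any symmetric
log-concave law, and for isotropic Gaussian vectors of any common dimension. In
both cases, $\tau$ is maximal exactly when the variables are related by multiples
of isometries. In particular, this identifies the copulas farthest from
independence in every dimension. We show that the characterization fails for
general symmetric marginals, and that Gaussian marginals need not admit a Gaussian
maximizer, which answers a question of Mordant and Segers. For additive costs, we
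strengthen the original theorem to a stability estimate of optimal order.
\end{abstract}

\section{Introduction}

This article asks which joint distributions lie farthest from independence. Let
$\xi=(\xi_1,\dots,\xi_n)$ have law $\gamma$ and marginals $\mu_1,\dots,\mu_n$.
For a cost function $c$ on the product space, the \emph{transport dependency} is
\begin{equation}\label{eq:tau}
  \tau(\gamma)=\inf_\pi\int c\,d\pi,
\end{equation}
where $\pi$ ranges over the couplings of $\gamma$ and
$\mu_1\otimes\dots\otimes\mu_n$. To turn $\tau$ into a coefficient with range
$[0,1]$, one needs its largest value for the given marginals. To interpret that
coefficient, one needs the distributions that attain it.

\paragraph{Prior work.}
For two variables with laws $\mu$ and $\nu$ on metric spaces, the main theorem of
\citet[Theorem~4.2]{nsm} treats additive costs such as $c=(\alpha d_X+d_Y)^p$. It
says that the bound $\tau(\gamma)\le\int d_Y^p\,d(\nu\otimes\nu)$, which goes back
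to \citet{mori}, is an equality precisely when $\gamma$ lives on the graph of an
$\alpha$-Lipschitz map. After both metrics are normalized, the extremal relations
are the \emph{dilatations}, that is, the maps that multiply all distances by a
constant. The proof depends on additivity, and the same paper shows that the bound
can be unattainable under the Euclidean distance.

For the squared Euclidean cost, \citet{mordant} maximized $\tau$ over jointly
Gaussian couplings of two Gaussian vectors and left open whether other couplings
can do better. \citet[Remark~3]{catalano} pointed out that the Euclidean
counterpart of the theorem of \citet{nsm} was missing even for two uniform
marginals, and conjectured that the two diagonals of the square are extremal. The
strongest results we know of are from September 2026. \citet{schrott} proved that
signed diagonals are the only maximizers for $n$ real standard Gaussian marginals.
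His argument uses Gaussian integration by parts, and it also finds the laws with a
given common marginal that are farthest from $\Normal(0,I_n)$. \citet{ansari} then
proved the conjecture for two uniform marginals on $[0,1]$, including the equality
cases.

\paragraph{Euclidean costs.}
Our main result (Theorem~\ref{thm:main}) contains both of these descriptions of
maximal transport dependency. Let $Z$ have an even log-concave density and let
$\mu_k$ be the law of $m_k+\sigma_kZ$. For every $n\ge2$ and all scales
$\sigma_k>0$, we express the maximum of $\tau$ as a one-dimensional integral and
show that
\[
  \tau(\gamma)\text{ is maximal}
  \quad\Longleftrightarrow\quad
  \text{each $\xi_k$ is the image of $\xi_1$ under a dilatation.}
\]
The new cases include all copulas of dimension $n\ge3$, the logistic, Laplace, and
triangular laws, and unequal scales or, equivalently, weighted costs.
Theorem~\ref{thm:gauss} gives the same characterization for isotropic Gaussian
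vectors in $\RR^d$.

Some hypothesis on the marginals is necessary. There is a symmetric law on $\RR$
for which the relation $\xi_2=\xi_1$ does not maximize $\tau$
(Proposition~\ref{prop:counter}), and there are Gaussian marginals for which no
Gaussian coupling does (Example~\ref{ex:nongauss}).

\paragraph{Additive costs.}
We also sharpen the theorem of \citet{nsm} under its original assumptions. If
$\tau(\gamma)$ is within $\delta$ of the upper bound, then $\gamma$ is contracting
up to an error $\varepsilon$ outside a set of small, explicitly bounded mass
(Theorem~\ref{thm:stability}). For power costs with $p\ge1$, this bound is optimal
up to a constant factor.

\paragraph{Method.}
For two uniform variables, \citet{ansari} copies the first coordinate of the
optimal plan to the diagonal, obtains the second by a conditional quantile
transform, and compares conditional probabilities in convex order. Our construction
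reduces to his in that case. Two further ingredients carry it to the general one.
The first is a noise stability inequality for symmetric log-concave laws
(Lemma~\ref{lem:noise}), whose Gaussian case is due to \citet{borell}. We derive it
from the isoperimetric and shift inequalities of \citet{bobkov96,bobkov99}. The
second is a recursion that regenerates the remaining sum of the independent
variables at every step and splits off one summand. For Gaussian vectors, the first
ingredient is replaced by an entropy estimate in the spirit of \citet{bai}.

\section{Preliminaries}

\paragraph{Notation.}
We write $\CC(\mu_1,\dots,\mu_n)$ for the set of laws with marginals
$\mu_1,\dots,\mu_n$, and abbreviate $\mu f=\int f\,d\mu$ and
$\EE[W;A]=\EE[W\ind_A]$. For a vector $\eta$, we set
$\eta_{<k}=(\eta_1,\dots,\eta_{k-1})$. Probability spaces are enlarged whenever
independent randomness is needed.

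\paragraph{Optimal transport.}
Except in Section~\ref{sec:additive}, the cost is $c(x,y)=\sum_k|x_k-y_k|^2$. For
square integrable random vectors $\xi$ and $U$, let
\[
  M(\xi,U)=\max\big\{\EE\langle\xi,\eta\rangle : \eta\sim U\big\},
\]
where the maximum is over all couplings. If $U$ has independent components with
the same laws as those of $\xi\sim\gamma$, then
\begin{equation}\label{eq:M}
  \tau(\gamma)=2\,\EE|\xi|^2-2M(\xi,U).
\end{equation}

\paragraph{Log-concave laws.}
Let $\SL$ be the class of real random variables with an even log-concave density.
It is closed under nonzero scalings and independent sums, and its members have all
moments. For $U\in\SL$, we take the density $f_U$ to be positive exactly on an
interval $(-b_U,b_U)$, where $0<b_U\le\infty$. The distribution function $F_U$ maps
$[-b_U,b_U]$ homeomorphically onto $[0,1]$, and $Q_U$ denotes the inverse. We use
two classical facts.

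First, $J_U=f_U\circ Q_U$ is concave on $(0,1)$, and half-lines solve the
isoperimetric problem \citep{bobkov96}: if $B$ is a Borel set with
$\Prob(U\in B)=p\in(0,1)$, then
\begin{equation}\label{eq:iso}
  \Prob\big(\operatorname{dist}(U,B)\le w\big)\ge F_U\big(Q_U(p)+w\big)
  \qquad\text{for all }w>0.
\end{equation}
Second, the translates of $V\in\SL$ have monotone likelihood ratio,
\begin{equation}\label{eq:mlr}
  f_V(s'-x)\,f_V(s-x')\le f_V(s-x)\,f_V(s'-x')
  \qquad\text{for }s<s',\ x<x'.
\end{equation}
For independent $U,V\in\SL$ and $|s|<b_U+b_V$, the law of $U$ given $U+V=s$ has a
density proportional to $f_U(x)f_V(s-x)$. By \eqref{eq:mlr}, it is stochastically
increasing in $s$ \citep[see][]{efron}.

\section{Transport dependency: maximal values under Euclidean costs}
\label{sec:euclid}

We begin with an upper bound for arbitrary real marginals, and then identify
marginals for which it is attained. The longer proofs are collected in
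Appendix~\ref{app:proofs}.

\paragraph{Upper bounds.}
An optimal map from a product measure to a measure on the diagonal depends only on
the sum of the coordinates. The next theorem shows that the covariances achieved by
such a map can be achieved for every dependence structure, in all coordinates at
once.

\begin{theorem}[coupling with independent variables]\label{thm:coupling}
Let $U_1,\dots,U_n\in\SL$ be independent with sum $S$. Let $\xi$ be any square
integrable random vector in $\RR^n$, and let $q_k$ be the quantile function of
$\xi_k$. Then $\xi$ can be coupled with a vector $\eta\sim(U_1,\dots,U_n)$ such that
\begin{equation}\label{eq:coupling}
  \EE\big[\phi(\eta_k)\,\xi_k\big]\ge\EE\big[\phi(U_k)\,q_k(F_S(S))\big]
\end{equation}
for every $k$ and every nondecreasing $\phi$ on $(-b_{U_k},b_{U_k})$ with
$\EE\phi(U_k)^2<\infty$.
\end{theorem}

For $\phi_k=q_k\circ F_{U_k}$, the vector $(\phi_k(\eta_k))_k$ follows the product
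of the marginals of $\xi$. Expanding squares gives the following bound.

\begin{corollary}[upper bound]
Let $\mu_1,\dots,\mu_n$ be laws on $\RR$ with finite variances and quantile
functions $q_k$. For all $\gamma\in\CC(\mu_1,\dots,\mu_n)$ and all independent
$U_1,\dots,U_n\in\SL$ with sum $S$,
\[
  \tau(\gamma)\le\sum_{k=1}^n\EE\big|q_k(F_{U_k}(U_k))-q_k(F_S(S))\big|^2.
\]
\end{corollary}

\paragraph{Maximizers.}
If the marginals share a symmetric log-concave shape, the $U_k$ can be chosen so
that this bound is attained.

\begin{theorem}[symmetric log-concave marginals]\label{thm:main}
Let $n\ge2$ and $Z\in\SL$, and let $\mu_k$ be the law of $m_k+\sigma_kZ$, where
$m_k\in\RR$ and $\sigma_k>0$. Put $S=\sum_k\sigma_k^2Z_k$ for independent copies
$Z_k$ of $Z$. Then every $\gamma\in\CC(\mu_1,\dots,\mu_n)$ satisfies
\begin{equation}\label{eq:main}
  \tau(\gamma)\le 2\,\EE Z^2\sum_{k=1}^n\sigma_k^2-2\int_0^1Q_S(u)\,Q_Z(u)\,du.
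\end{equation}
Equality holds if and only if $\gamma$ is the law of
$(m_k+\theta_k\sigma_kZ)_{k=1}^n$ for some signs $\theta_k\in\{-1,1\}$.
\end{theorem}

\begin{example}[copulas]\label{ex:copula}
Let $Z$ be uniform on $[-\frac12,\frac12]$. The integral in \eqref{eq:main} is then
$\frac14\EE|S-S'|$, where $S'$ is an independent copy of $S$. If all $\sigma_k=1$,
the difference $S-S'$ is a sum of $2n$ centered uniform variables. The Irwin--Hall
formula shows that the maximum of $\tau$ over all $n$-dimensional copulas is
\begin{equation}\label{eq:tn}
  t_n=\frac n6-\frac1{(2n+1)!}\sum_{j=0}^{n-1}(-1)^j\binom{2n}{j}(n-j)^{2n+1}.
\end{equation}
It is attained exactly by the uniform laws on the $2^{n-1}$ main diagonals of the
cube. The value $t_2=1/10$ is that of \citet{ansari}, and the next is
$t_3=181/840$. For bivariate copulas under the weighted cost
$\alpha|x_1-y_1|^2+|x_2-y_2|^2$ with $\alpha\ge1$, we take $S=\alpha Z_1+Z_2$ and
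obtain the maximum
\[
  \frac16-\frac1{12\alpha}+\frac1{60\alpha^2}.
\]
The bound $1/6$ of \citet{nsm} is thus reached only in the limit $\alpha\to\infty$.
\end{example}

Under the cost $(d_X+d_Y)^p$, the diagonal is a maximizer for any two equal
marginals. Under the squared Euclidean cost, this is false even on the real line,
so log-concavity cannot simply be dropped from Theorem~\ref{thm:main}.

\begin{proposition}[the diagonal need not be maximal]\label{prop:counter}
There are a symmetric law $\mu$ on $\RR$ and a coupling $\gamma\in\CC(\mu,\mu)$ such
that $\tau(\gamma)$ strictly exceeds the transport dependency of $(Z,Z)$ and of
$(Z,-Z)$, where $Z\sim\mu$. The law $\mu$ can be chosen to have finite support, or
to have a smooth positive density.
\end{proposition}

\paragraph{Gaussian vectors.}
For isotropic Gaussian marginals, the characterization extends to random vectors.

\begin{theorem}[isotropic Gaussian marginals]\label{thm:gauss}
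Let $n\ge2$, $d\ge1$, and $\mu_k=\Normal(m_k,\sigma_k^2I_d)$ with $\sigma_k>0$. Then
every $\gamma\in\CC(\mu_1,\dots,\mu_n)$ satisfies
\[
  \tau(\gamma)\le 2d\,\Big(\sum_{k=1}^n\sigma_k^2
  -\Big(\sum_{k=1}^n\sigma_k^4\Big)^{1/2}\Big).
\]
Equality holds if and only if $\gamma$ is the law of $(m_k+\sigma_kO_kZ)_{k=1}^n$ for
$Z\sim\Normal(0,I_d)$ and orthogonal matrices $O_k$.
\end{theorem}

For these marginals, the maximum over Gaussian couplings studied by \citet{mordant}
is therefore the maximum over all couplings. In general, the two maxima differ.

\begin{example}[no Gaussian maximizer]\label{ex:nongauss}
Let $\mu_1=\Normal(0,\sigma^2)$ and $\mu_2=\Normal(0,I_2)$. If $(\xi_1,\xi_2)$ is
jointly Gaussian, we can rotate $\xi_2$ so that its second coordinate is independent
of the other two coordinates of the vector. Replacing its first coordinate by an
independent copy then yields $\mu_1\otimes\mu_2$. Hence $\tau\le2$ for every Gaussian
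coupling and every $\sigma$.

Now take $Z\sim\Normal(0,1)$ and a Borel map $\varphi\colon\RR\to\RR^2$ with
$\varphi(Z)\sim\mu_2$. The transport dependency of $(\sigma Z,\varphi(Z))$ equals that
of $(Z,\varphi(Z))$ under the cost $\sigma^2|x_1-y_1|^2+|x_2-y_2|^2$. By
\citet[Theorem~3.17]{nsm}, it converges as $\sigma\to\infty$ to the average cost of
transporting the conditional law $\delta_{\varphi(Z)}$ to $\mu_2$. This average is
$4$. So for large $\sigma$, no Gaussian coupling is a maximizer.
\end{example}

\section{Transport dependency: nearly maximal values under additive costs}
\label{sec:additive}

In this section, we work under the assumptions of \citet[Theorem~4.2]{nsm}. The
spaces $X$ and $Y$ are Polish, $d_Y$ is a continuous metric on $Y$, and
$k_X\colon X^2\to[0,\infty)$ is continuous, symmetric, and zero on the diagonal. The
costs are
\[
  c(x_1,y_1,x_2,y_2)=h\big(k_X(x_1,x_2)+d_Y(y_1,y_2)\big)
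  \qquad\text{and}\qquad c_Y=h\circ d_Y,
\]
where $h$ is continuous and strictly increasing with $h(0)=0$. For $\varepsilon>0$
and a nonempty compact set $K\subset\supp\nu$, define
\[
  m=\inf_{y\in K}\nu\{d_Y(y,\cdot)\le\varepsilon/4\}
  \qquad\text{and}\qquad
  \omega=\min_{0\le t\le\operatorname{diam}K}\big(h(t+\varepsilon/2)-h(t)\big).
\]
Both numbers are positive by compactness. If $h(t)=t^p$ with $p\ge1$, then
$\omega=(\varepsilon/2)^p$.

\begin{theorem}[stability of contracting couplings]\label{thm:stability}
Let $\gamma\in\CC(\mu,\nu)$ and $D=(\nu\otimes\nu)\,c_Y<\infty$. If
$\tau(\gamma)>D-\delta$, there is a Borel set $G\subset X\times Y$ with
\[
  \gamma(G)\ge\nu(K)-\frac{\delta}{m\,\omega}
\]
such that $d_Y(y_1,y_2)\le k_X(x_1,x_2)+\varepsilon$ for all
$(x_1,y_1),(x_2,y_2)\in G$.
\end{theorem}

If $\tau(\gamma)=D$, we may let $\delta\to0$, then $\nu(K)\to1$, and then
$\varepsilon\to0$. This gives $d_Y\le k_X$ almost surely under $\gamma\otimes\gamma$,
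and by continuity on all of $(\supp\gamma)^2$. The support is then the graph of a
contraction, which is the conclusion of \citet{nsm}.

\begin{example}[optimality]
Let $h(t)=t^p$ with $p\ge1$, and let $X=Y=K=\{1,\dots,N\}$ with all nonzero distances
equal to $2\varepsilon$. Start from the uniform law on the diagonal. For $j\ge1$
disjoint pairs $\{a,b\}$, spread the mass of $(a,a)$ and $(b,b)$ evenly over
$\{a,b\}^2$. The resulting law $\gamma$ has uniform marginals and $N+2j$ atoms, so
$\tau(\gamma)\ge(2\varepsilon)^p\big(1-(N+2j)/N^2\big)$. Since
$D=(2\varepsilon)^p(1-1/N)$ and $m=1/N$,
\[
  \frac{D-\tau(\gamma)}{m\,\omega}\le2\cdot4^p\,\frac jN.
\]
An admissible set $G$ contains at most one point above each $x$, so it misses mass
at least $j/N$. The term $\delta/(m\omega)$ can therefore be improved by at most the
factor $2\cdot4^p$.
\end{example}

\section{Transport correlation}

Example~\ref{ex:copula} supplies the exact normalization for a rank-based
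coefficient of any number of variables. For $n=2$, it is the coefficient of
\citet{ansari}.

\begin{definition}[rank transport correlation]
Let $n\ge2$, and let $\xi_1,\dots,\xi_n$ have continuous distribution functions
$F_1,\dots,F_n$. If $\gamma$ is the law of $(F_k(\xi_k))_{k=1}^n$ and $t_n$ is given
by \eqref{eq:tn}, we set $\rho(\xi)=(\tau(\gamma)/t_n)^{1/2}$.
\end{definition}

\begin{proposition}
The coefficient $\rho$ takes values in $[0,1]$ and satisfies
\begin{enumerate}
  \item $\rho(\xi)=0$ iff $\xi_1,\dots,\xi_n$ are mutually independent,
  \item $\rho(\xi)=1$ iff every pair $(\xi_j,\xi_k)$ is comonotone or countermonotone,
  \item $\rho$ is invariant under permutations and strictly monotone transformations
        of the components.
\end{enumerate}
\end{proposition}

\begin{proof}
Property~1 holds because $\tau^{1/2}$ is a Wasserstein distance. The range and
property~2 follow from Theorem~\ref{thm:main}. The operations in property~3 act on
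$\gamma$ by isometries of the cube.
\end{proof}

The corresponding normalization remains open for skewed log-concave marginals, for
marginals of different shapes, and for general anisotropic Gaussian vectors.

\appendix
\section{Auxiliary statements and proofs}
\label{app:proofs}

\paragraph{Noise stability and the coupling.}
The first lemma says that, among events of a given probability that are determined
by $U+V$, half-lines are predicted best by $U$.

\begin{lemma}[noise stability]\label{lem:noise}
Let $U,V\in\SL$ be independent and let $f\colon\RR\to[0,1]$ be Borel. Put
$g(x)=\EE f(x+V)$, $p=\EE g(U)$, and $z=Q_{U+V}(p)$. Then every continuous concave
function $L$ on $[0,1]$ satisfies
\begin{equation}\label{eq:noise}
  \EE L\big(g(U)\big)\ge\EE L\big(F_V(z+U)\big).
\end{equation}
Suppose in addition that $L$ is strictly concave, that $0<p<1$, and that $b_U<\infty$
or $b_V=\infty$. Then equality implies $g(U)=F_V(z+\theta U)$ almost surely for some
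$\theta\in\{-1,1\}$.
\end{lemma}

\begin{proof}
If $p\in\{0,1\}$, both sides equal $L(p)$. Let $0<p<1$ and put $\ell=Q_V\circ g$. This
function is finite, since $b_V=\infty$ implies $0<g<1$.

\emph{Step 1: $\ell$ is $1$-Lipschitz.}
We show the shift inequality
\begin{equation}\label{eq:shift}
  g(x+w)\le F_V\big(\ell(x)+|w|\big).
\end{equation}
By reflection, we may assume $w>0$. The claim is trivial if $g(x)=1$. If $g(x)=0$,
then $f(x+\cdot)$ vanishes almost everywhere on $(-b_V,b_V)$, so
$g(x+w)\le\Prob(V+w>b_V)$, which is \eqref{eq:shift}. Otherwise, put $t_0=-\ell(x)$
and $\kappa=f_V(t_0-w)/f_V(t_0)$. By \eqref{eq:mlr}, the difference
$f_V(t-w)-\kappa f_V(t)$ is nonnegative for $t>t_0$ and nonpositive for $t<t_0$. Hence
\[
  \int\big(\ind_{t>t_0}-f(x+t)\big)\big(f_V(t-w)-\kappa f_V(t)\big)\,dt\ge0.
\]
The part containing $\kappa$ vanishes because $\Prob(V>t_0)=g(x)$, and the remaining
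part is \eqref{eq:shift}. Applying $Q_V$ gives $\ell(x+w)\le\ell(x)+|w|$.

\emph{Step 2: single crossing.}
Let $H(t)=\Prob(\ell(U)\le t)$. We claim that $H(t)>F_U(t-z)$ implies
$H(t')\ge F_U(t'-z)$ for all $t'>t$. This is clear if $H(t)=1$. Otherwise,
$0<H(t)<1$ and $Q_U(H(t))>t-z$. By Step~1, the set $\{\ell\le t'\}$ contains all points
within distance $t'-t$ of $\{\ell\le t\}$, so the claim follows from \eqref{eq:iso}.

The distribution functions of $g(U)$ and $F_V(z+U)$ differ at $u\in(0,1)$ by
\[
  \Delta(u)=H\big(Q_V(u)\big)-F_U\big(Q_V(u)-z\big).
\]
Both variables have mean $p$, because $\EE F_V(z+U)=\Prob(V-U\le z)=p$. Thus
$\int_0^1\Delta=0$. Together with the claim, this yields $u_0\in(0,1)$ such that
$\Delta\le0$ almost everywhere on $(0,u_0)$ and $\Delta\ge0$ almost everywhere on
$(u_0,1)$. As in the cut criterion of \citet{karlin}, and with $L'$ the right
derivative,
\[
  \EE L\big(g(U)\big)-\EE L\big(F_V(z+U)\big)
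  =\int_0^1\big(L'(u_0)-L'(u)\big)\,\Delta(u)\,du\ge0.
\]

\emph{Step 3: equality.}
For strictly concave $L$, equality forces $\Delta=0$ almost everywhere. By right
continuity,
\begin{equation}\label{eq:samelaw}
  H(t)=F_U(t-z)\qquad\text{for all }|t|<b_V.
\end{equation}
If $b_V=\infty$, then $\ell(U)\sim z+U$. For an independent copy $U'$, the two sides
of $|\ell(U)-\ell(U')|\le|U-U'|$ then have the same expectation. By continuity, $\ell$
is an isometry on the support of $U$. Hence $\ell(U)=z+\theta U$, as required.

Now let $b_U<\infty$. Extend $J=J_U$ to an even $1$-periodic function with $J(0)=0$.
We first show that
\begin{equation}\label{eq:subadd}
  J(u+v)<J(u)+J(v)\qquad\text{for }u,v\notin\mathbb Z.
\end{equation}
By concavity, $J(u)/u$ is nonincreasing on $(0,1)$. If it took some value twice, $J$
would be linear to the right of $0$, contradicting $\int_0^1du/J(u)=2b_U<\infty$. This
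proves \eqref{eq:subadd} for $u,v\in(0,1)$ with $u+v<1$. The case $u+v=1$ is trivial,
and the case $u+v>1$ follows by passing to $1-u$ and $1-v$.

Let $I=(-b_V,b_V)\cap(z-b_U,z+b_U)$, which is nonempty, and let
$N_t=\{x:|x|<b_U,\ \ell(x)=t\}$. By the area formula, $N_t$ is finite for almost all
$t$. For Borel sets $E\subset I$, the same formula and \eqref{eq:samelaw} give
\[
  \int_E\sum_{x\in N_t}f_U(x)\,dt
  =\EE\big[|\ell'(U)|;\ \ell(U)\in E\big]\le\int_Ef_U(t-z)\,dt.
\]
Thus $\sum_{x\in N_t}J(F_U(x))\le J(H(t))$ for almost all $t\in I$. Fix such a $t$ with
$N_t$ finite, and let $x_1,\dots,x_m\in N_t$ be the points where $\ell-t$ changes sign.
We have $m\ge1$ since $0<H(t)<1$, and $H(t)\equiv\sum_i\pm F_U(x_i)$ modulo $1$. If
$m\ge2$, then \eqref{eq:subadd} gives $J(H(t))<\sum_iJ(F_U(x_i))$, a contradiction. So
$m=1$, and \eqref{eq:samelaw} shows that almost surely
\[
  \{\ell(U)\le t\}=\{z+\theta_tU\le t\}
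\]
for a sign $\theta_t$. These events are nested and have probabilities in $(0,1)$, so
$\theta_t=\theta$ does not depend on $t$. For $t\in(-b_V,b_V)\setminus I$, the identity
also holds, since both events then have the same probability $0$ or $1$. It therefore
holds for a dense set of $t\in(-b_V,b_V)$, which gives $g(U)=F_V(z+\theta U)$ almost
surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Put $R_j=U_j+\dots+U_n$, so that $R_1=S$.

\emph{Construction.}
Suppose that $\eta_{<j}$ has been defined. Let $H_j$ be the conditional distribution
function of $\xi_j$ given $\eta_{<j}$. With a new independent uniform variable $u_j$,
set
\[
  w_j=(1-u_j)\,H_j(\xi_j-)+u_j\,H_j(\xi_j)
  \qquad\text{and}\qquad r_j=Q_{R_j}(w_j).
\]
The variable $w_j$ is the conditional distributional transform of $\xi_j$
\citep{rueschendorf}. It is uniform and independent of $\eta_{<j}$, and for every $t$,
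\begin{equation}\label{eq:transform}
  \{\xi_j>t\}=\{w_j>H_j(t)\}\qquad\text{almost surely}.
\end{equation}
Using new independent randomness, draw $\eta_j$ from the law of $U_j$ given $R_j=r_j$.
Then
\begin{enumerate}
  \item[(a)] $(\eta_j,r_j)\sim(U_j,R_j)$, and this pair is independent of $\eta_{<j}$,
  \item[(b)] given $r_j$, the variable $\eta_j$ is independent of $(\xi,\eta_{<j})$.
\end{enumerate}
By (a), the final vector $\eta$ has the law of $(U_1,\dots,U_n)$.

\emph{Concave potentials.}
Fix $k$ and $\phi$. Adding a constant to $\phi$ changes both sides of
\eqref{eq:coupling} equally, so we assume $\EE\phi(U_k)=0$. For $j\le k$ and
$p\in[0,1]$, define
\begin{equation}\label{eq:L}
  L_j(p)=\EE\big[\phi(U_k);\ R_j>-Q_{R_j}(p)\big]
  =\int_{1-p}^1\EE\big[\phi(U_k)\mid R_j=Q_{R_j}(u)\big]\,du.
\end{equation}
The variable $R_j-U_k$ is independent of $U_k$ and is either zero or in $\SL$. The
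integrand is therefore nondecreasing, and $L_j$ is continuous and concave. For $j<k$,
we have $L_{j+1}(F_{R_{j+1}}(s))=\EE[\phi(U_k);R_{j+1}>-s]$ for all
$s\in[-\infty,\infty]$. Conditioning on $U_j$ thus gives
\begin{equation}\label{eq:recursion}
  L_j(p)=\EE\,L_{j+1}\Big(F_{R_{j+1}}\big(Q_{R_j}(p)+U_j\big)\Big).
\end{equation}

\emph{Comparison.}
Fix $t$, and put $A=\{\xi_k>t\}$ and $p_j=\Prob(A\mid\eta_1,\dots,\eta_j)$, with
$p_0=\Prob(A)$. Let $j<k$. By (b), there is a Borel function $f$ with values in $[0,1]$
such that $\Prob(A\mid\eta_{<j},r_j,\eta_j)=f(\eta_{<j},r_j)$. By (a), the difference
$r_j-\eta_j\sim R_{j+1}$ is independent of $(\eta_{<j},\eta_j)$, so
\[
  p_j=\int f(\eta_{<j},\eta_j+y)\,dF_{R_{j+1}}(y).
\]
We apply Lemma~\ref{lem:noise} conditionally on $\eta_{<j}$, with $U=U_j$,
$V=R_{j+1}$, and $p=p_{j-1}$. In view of \eqref{eq:recursion}, it gives
\[
  \EE\big[L_{j+1}(p_j)\mid\eta_{<j}\big]\ge L_j(p_{j-1}).
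\]
By \eqref{eq:transform}, we have $A=\{r_k>-Q_{R_k}(p_{k-1})\}$ almost surely. Using (a)
and then iterating the last inequality,
\begin{equation}\label{eq:level}
  \EE[\phi(\eta_k);A]=\EE L_k(p_{k-1})\ge L_1(p_0)
  =\EE\big[\phi(U_k);\ q_k(F_S(S))>t\big].
\end{equation}
Finally, we integrate over $t\in\RR$. Since $x=\int(\ind_{x>t}-\ind_{0>t})\,dt$ and
$\phi(U_k)$ is centered, Fubini's theorem turns \eqref{eq:level} into
\eqref{eq:coupling}.
\end{proof}

\paragraph{Maximizers.}
The potentials \eqref{eq:L} need not be strictly concave. For example, the regression
of a narrow uniform variable on its sum with a wide one is constant near the origin.
The next lemma rules this out for the widest summand.

\begin{lemma}[strict regression]\label{lem:regression}
Let $U,V_1,\dots,V_m\in\SL$ be independent with $b_{V_i}\le b_U$ for all $i$, and let
$V=\sum_iV_i$. Then $e(s)=\EE[U\mid U+V=s]$ is strictly increasing for $|s|<b_U+b_V$.
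\end{lemma}

\begin{proof}
The conditional laws are stochastically ordered, so $e$ is nondecreasing, and
$e(s)=e(s+w)$ with $w>0$ forces the two laws to coincide. In that case, there is $C>0$
with $f_V(t+w)=Cf_V(t)$ for almost all $t\in I=(s-b_U,s+b_U)$. The interval $I$ meets
$(-b_V,b_V)$. Comparing the sets where the two sides are positive shows that
$I'=(s-b_U,s+w+b_U)$ lies in $(-b_V,b_V)$. The derivative of $\log f_V$ is
nonincreasing and agrees at $t$ and $t+w$ for almost all $t\in I$, so it equals a
constant $\lambda$ on $I'$. If $b_U=\infty$, this contradicts the integrability of
$f_V$.

Let $B=2b_U<\infty$ and $g_i(t)=e^{-\lambda t}f_{V_i}(t)$. Then
$(g_1*\dots*g_m)(t)=e^{-\lambda t}f_V(t)$ is a positive constant on an interval longer
than $B$. We show by induction on $m$ that this is impossible. The case $m=1$ is clear.

For $m\ge2$, the function $g=g_1*\dots*g_{m-1}$ is log-concave with a compact support
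$[u,v]$. There are $u\le a\le a'\le v$ such that $g$ is strictly increasing on $(u,a)$,
constant on $(a,a')$, and strictly decreasing on $(a',v)$. By induction, $a'-a\le B$.
The distributional derivative $dg$ is the difference of two nonnegative measures with
supports $[u,a]$ and $[a',v]$. For almost all $t$,
\[
  (g*g_m)'(t)=\int g_m(t-y)\,dg(y),
\]
and the integrand is positive exactly on $(t-\beta,t+\beta)$, where $\beta=b_{V_m}$.
Suppose that $(g*g_m)(t)>0$ and that the integral vanishes. Then $(t-\beta,t+\beta)$
either meets both supports or is contained in $(a,a')$. In both cases, $t$ lies between
$a+\beta$ and $a'-\beta$. These points are at distance $|a'-a-2\beta|\le B$, which
completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\gamma$ as the law of $(m_k+\sigma_k\xi_k)_k$ with $\xi_k\sim Z$, and put
$U_k=\sigma_k^2Z_k$. Expanding the cost gives
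\[
  \tau(\gamma)=2\,\EE Z^2\sum_k\sigma_k^2-2M(\xi,U).
\]
It suffices to prove the following statement. Let $U_1,\dots,U_n\in\SL$ be independent
with sum $S$, and either all bounded or all unbounded. If $\xi_k\sim Z$ for all $k$,
then
\begin{equation}\label{eq:claim}
  M(\xi,U)\ge\EE\big[S\,Q_Z(F_S(S))\big]=\int_0^1Q_S(u)\,Q_Z(u)\,du,
\end{equation}
with equality if and only if $\xi_k=\theta_k\xi_1$ almost surely for some signs
$\theta_k$.

The inequality is the sum over $k$ of \eqref{eq:coupling} with $\phi(x)=x$. If
$\xi_k=\theta_k\xi_1$, then every coupling satisfies
$\langle\xi,\eta\rangle=\xi_1\sum_k\theta_k\eta_k$ with $\sum_k\theta_k\eta_k\sim S$.
The comonotone coupling maximizes covariance on the line, so equality holds.

We prove the converse by induction on $n$, the case $n=1$ being trivial. Relabel the
variables so that $b_{U_1}\ge\dots\ge b_{U_n}$, and take the coupling constructed for
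Theorem~\ref{thm:coupling}. Equality in \eqref{eq:claim} forces equality in
\eqref{eq:level} for $k=2$, $\phi(x)=x$, and almost all $t$. Fix such a $t$ with
$|t|<b_Z$, and put $A=\{\xi_2>t\}$ and $z=Q_S(\Prob(A))$.

The function $L_2$ is strictly concave. This follows directly from \eqref{eq:L} if
$n=2$, and from Lemma~\ref{lem:regression} otherwise. The equality case of
Lemma~\ref{lem:noise} therefore provides a sign $\theta_t$ such that
\[
  \Prob(A\mid\eta_1)=F_{R_2}(z+\theta_t\eta_1)=\Prob(A'\mid\eta_1),
  \qquad\text{where }A'=\{\theta_tr_1>-z\}.
\]
In particular, $\Prob(A)=\Prob(A')$ and $\EE[\eta_1;A]=\EE[\eta_1;A']$. By (a) and (b),
we have $\EE[\eta_1\mid r_1,\xi]=e(r_1)$ with $e(s)=\EE[U_1\mid S=s]$. This function is
odd, and it is strictly increasing by Lemma~\ref{lem:regression}. Hence
\[
  \EE\Big[\big(e(\theta_tr_1)-e(-z)\big)\big(\ind_{A'}-\ind_A\big)\Big]=0.
\]
The integrand is nonnegative, and almost surely positive on $A\triangle A'$. So $A=A'$
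almost surely.

The events $\{\xi_2>t\}$ are nested and nontrivial, so $\theta_t=\theta$ does not depend
on $t$. We conclude that $\xi_2=Q_Z(F_S(\theta r_1))$. Since $\xi_1=Q_Z(F_S(r_1))$ by
construction and $Q_Z\circ F_S$ is odd, this means $\xi_2=\theta\xi_1$.

Changing the sign of $\xi_2$ does not affect $M(\xi,U)$, so we may assume $\xi_2=\xi_1$.
Put $\xi'=(\xi_1,\xi_3,\dots,\xi_n)$ and $U'=(U_1+U_2,U_3,\dots,U_n)$. Every coupling of
$\xi'$ and $U'$ lifts to a coupling of $\xi$ and $U$ with the same inner product, by
splitting $U_1+U_2$ according to the conditional law of $(U_1,U_2)$. Thus
$M(\xi',U')\le M(\xi,U)$. The components of $U'$ satisfy our assumptions and have sum
$S$, so $(\xi',U')$ attains equality in \eqref{eq:claim}. The induction hypothesis
finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $\varepsilon=1/100$ and define $\mu$ by
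\[
\begin{array}{c|cccccc}
  x & 0 & \pm(1-\varepsilon) & \pm(1+\varepsilon) & \pm4 & \pm5 & \pm17\\ \hline
  \mu\{x\} & 35/72 & 1/288 & 1/288 & 1/18 & 1/36 & 1/6
\end{array}
\]
Let $\xi_1\sim\mu$, and obtain $\xi_2$ from $\xi_1$ by exchanging the two values
$1-\varepsilon$ and $1+\varepsilon$. Let $\gamma$ be the law of $\xi=(\xi_1,\xi_2)$. The
law of $\bar\xi=(\xi_1+\xi_2)/2$ is $\mu$ with these two atoms merged at $1$.

Let $\eta\sim\mu\otimes\mu$, $S=\eta_1+\eta_2$, and $B=\{\eta_1,\eta_2\in\{4,5\}\}$. On
$B$, the sum takes the values $8$, $9$, $10$ with probabilities $4/1296$, $4/1296$,
$1/1296$. Outside $B$, either $S\le6+\varepsilon$ or $S\ge12$. Moreover,
\[
  \Prob(S\ge12)=\tfrac14=\Prob(\bar\xi\ge4)
  \qquad\text{and}\qquad
  \Prob(B)=\tfrac1{144}=\Prob(\bar\xi=1).
\]
Let $W\sim\bar\xi$ be comonotone with $S$, and put $M_0=\EE[SW]$. Then $W=1$ exactly on
$B$. We can thus choose a convex function $\psi$ with $W\in\partial\psi(S)$ whose slope
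is at most $0$ on $(-\infty,7.5)$, equal to $1$ on $(7.5,11)$, and at least $4$ on
$(11,\infty)$. Its conjugate $\psi^*$ satisfies $\EE\psi(S)+\EE\psi^*(W)=M_0$, and
outside $B$ we have
\[
  \psi(S)+\psi^*(1)-S\ge1>34\varepsilon\ge\varepsilon|\eta_1-\eta_2|.
\]
Together with Young's inequality, this shows that every coupling of $\xi$ and $\eta$
satisfies
\[
  \langle\xi,\eta\rangle
  \le S\bar\xi+\varepsilon|\eta_1-\eta_2|\,\ind_{\bar\xi=1}
  \le\psi(S)+\psi^*(\bar\xi)+\varepsilon|\eta_1-\eta_2|\,\ind_B.
\]
Taking expectations gives $M(\xi,\eta)\le M_0+4\varepsilon/1296$.

For the diagonal, put $Z=W+\varepsilon\theta\ind_B$. Here the sign $\theta$ equals $-1$
if $S=8$, equals $1$ if $S=10$, and equals $1$ with conditional probability $7/8$ if
$S=9$. Then $\EE[\theta;B]=0$ and $Z\sim\mu$, so
\[
  M\big((Z,Z),\eta\big)\ge\EE[SZ]
  =M_0+\varepsilon\,\EE[(S-9)\,\theta;B]=M_0+5\varepsilon/1296.
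\]
By \eqref{eq:M}, the value $\tau(\gamma)$ exceeds the transport dependency of $(Z,Z)$,
which equals that of $(Z,-Z)$ by symmetry.

For the smooth version, add one and the same small independent centered Gaussian
variable to both coordinates of $\xi$ and of $(Z,Z)$. The strict inequality persists,
because $\tau$ is continuous in the $2$-Wasserstein distance.
\end{proof}

\paragraph{Gaussian vectors.}
We write $\ent$ for differential entropy and $I(\cdot\,;\cdot)$ for mutual information.
The inequality in the next lemma is the dimensional form of Talagrand's inequality; see
\citet{bolley} and \citet[Theorem~2.1]{bai}. We recall its proof to obtain the equality
case.

\begin{lemma}\label{lem:talagrand}
Let $G\sim\Normal(0,I_d)$, and let $W$ be square integrable with a density of finite
entropy. Then
\[
  M(W,G)\ge d\,e^{(\ent(W)-\ent(G))/d}.
\]
Equality implies $W\sim\Normal(m,t^2I_d)$ for some $m\in\RR^d$ and
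$t=e^{(\ent(W)-\ent(G))/d}$.
\end{lemma}

\begin{proof}
Let $\nabla\psi$ be the Brenier map from $G$ to $W$, and let $\nabla^2\psi$ be the
Alexandrov Hessian. Integration by parts shows that $\EE\langle G,\nabla\psi(G)\rangle$
is the integral of the Gaussian density against the distributional Laplacian of $\psi$.
Dropping its nonnegative singular part, and using the arithmetic-geometric mean
inequality and Jensen's inequality, we get
\[
  M(W,G)\ge\EE\operatorname{tr}\nabla^2\psi(G)
  \ge d\,\EE\big(\det\nabla^2\psi(G)\big)^{1/d}
  \ge d\exp\Big(\frac1d\,\EE\log\det\nabla^2\psi(G)\Big).
\]
The Monge--Amp\`ere equation holds almost everywhere \citep{mccann}, so the last
expectation equals $\ent(W)-\ent(G)$. In case of equality, the positive semidefinite
distributional Hessian has no singular part, and $\nabla^2\psi=tI_d$ almost everywhere.
Hence $\nabla\psi(x)=m+tx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
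Write $\gamma$ as the law of $(m_k+\sigma_k\xi_k)_k$ with $\xi_k\sim\Normal(0,I_d)$. Put
$a_k=\sigma_k^4$ and $v_k=a_k+\dots+a_n$, with $v_{n+1}=0$. For independent
$U_k\sim\Normal(0,a_kI_d)$, we have $\tau(\gamma)=2d\sum_k\sigma_k^2-2M(\xi,U)$. We must
show that $M(\xi,U)\ge d\sqrt{v_1}$.

Suppose that $\eta_{<k}$ has been defined, and let $\kappa_k$ be the law of $\xi_k$ given
$\eta_{<k}$. Conditionally on $\eta_{<k}$, couple $\xi_k$ optimally with
$r_k\sim\Normal(0,v_kI_d)$. The optimal plans can be selected measurably
\citep[Corollary~5.22]{villani}. With a new independent $G_k\sim\Normal(0,I_d)$, set
\[
  \eta_k=\frac{a_k}{v_k}\,r_k+\Big(\frac{a_kv_{k+1}}{v_k}\Big)^{1/2}G_k.
\]
Properties (a) and (b) from the proof of Theorem~\ref{thm:coupling} hold again, so
$\eta\sim U$. By the chain rule and the data processing inequality,
\[
  \ent(G)-\EE\,\ent(\kappa_k)=I(\xi_k;\eta_{<k})
  =\sum_{j<k}I(\xi_k;\eta_j\mid\eta_{<j})
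  \le\sum_{j<k}I(r_j;\eta_j)=\frac d2\log\frac{v_1}{v_k}.
\]
In particular, $\kappa_k$ almost surely has a density of finite entropy.
Lemma~\ref{lem:talagrand} and Jensen's inequality give
\begin{equation}\label{eq:gausschain}
  \EE\langle\eta_k,\xi_k\rangle=\frac{a_k}{v_k}\,\EE\langle r_k,\xi_k\rangle
  \ge\frac{d\,a_k}{\sqrt{v_k}}\,\EE\,e^{(\ent(\kappa_k)-\ent(G))/d}
  \ge\frac{d\,a_k}{\sqrt{v_1}}.
\end{equation}
Summing over $k$ proves the bound. If $\xi_k=O_kZ$, every coupling satisfies
$\EE\langle\xi,\eta\rangle=\EE\langle Z,\sum_kO_k^{\top}\eta_k\rangle\le d\sqrt{v_1}$ by
the Cauchy--Schwarz inequality, so equality holds.

Conversely, suppose that $M(\xi,U)=d\sqrt{v_1}$. Then both inequalities in
\eqref{eq:gausschain} are equalities for $k=2$. It follows that $\kappa_2$ is almost
surely Gaussian with covariance $(v_2/v_1)I_d$. With $\varrho^2=a_1/v_1\in(0,1)$, we
obtain
\[
  \EE\big|\EE[\xi_2\mid\eta_1]\big|^2=d\varrho^2.
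\]
Since $r_1=\sqrt{v_1}\,\xi_1$, we have
$\eta_1/\sqrt{a_1}=\varrho\,\xi_1+\sqrt{1-\varrho^2}\,G_1$. Decompose
$\EE[\xi_2\mid\xi_1]=\sum_{i\ge1}f_i(\xi_1)$ into Hermite components of degree $i$. By
Mehler's formula,
\[
  d\varrho^2=\sum_{i\ge1}\varrho^{2i}\,\EE|f_i(\xi_1)|^2,
  \qquad\text{while}\qquad
  \sum_{i\ge1}\EE|f_i(\xi_1)|^2\le\EE|\xi_2|^2=d.
\]
This forces $\EE|f_1(\xi_1)|^2=d$, and hence $\xi_2=f_1(\xi_1)$. The linear map $f_1$
preserves $\Normal(0,I_d)$, so it is orthogonal. Any index $k\ge2$ can be placed second
in the construction, which completes the proof.
\end{proof}

\paragraph{Additive costs.}
The stability estimate follows by measuring how far the vertical transport plan is from
satisfying the dual optimality conditions.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By Kantorovich duality \citep[Theorem~5.10]{villani}, there are bounded continuous
functions $f$ and $g$ on $X\times Y$ with
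$f(x_1,y_1)+g(x_2,y_2)\le c(x_1,y_1,x_2,y_2)$ and $\gamma f+(\mu\otimes\nu)g>D-\delta$.
The function
\[
  s(x,y,t)=c_Y(y,t)-f(x,y)-g(x,t)
\]
is nonnegative and satisfies $(\gamma\otimes\nu)\,s<\delta$. Let
\[
  G=\Big\{(x,y)\in X\times K:\int s(x,y,t)\,\nu(dt)<m\omega\Big\}.
\]
Markov's inequality gives $\gamma(G)\ge\nu(K)-\delta/(m\omega)$.

Let $(x_1,y_1),(x_2,y_2)\in G$ and $k=k_X(x_1,x_2)$, and suppose that
$d_Y(y_1,y_2)>k+\varepsilon$. The ball of radius $\varepsilon/4$ around $y_2$ has
$\nu$-mass at least $m$, so it contains a point $t_1$ with $s(x_1,y_1,t_1)<\omega$.
Likewise, there is a point $t_2$ within $\varepsilon/4$ of $y_1$ with
$s(x_2,y_2,t_2)<\omega$. Both distances $d_Y(y_i,t_i)$ exceed $k+3\varepsilon/4$, so
\begin{align*}
  2h(k+3\varepsilon/4)-2\omega
  &<f(x_1,y_1)+g(x_1,t_1)+f(x_2,y_2)+g(x_2,t_2)\\
  &\le c(x_1,y_1,x_2,t_2)+c(x_2,y_2,x_1,t_1)
  \le2h(k+\varepsilon/4).
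\end{align*}
Since $k+\varepsilon/4\le\operatorname{diam}K$, this contradicts the definition of
$\omega$.
\end{proof}

\end{document}
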